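\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact generalized quantum searching using single-spin pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{minipage}{120mm}
\hspace{0.5cm}
{\small The generalized quantum searching algorithm uses coupled-spin
evolution in every inversion of the initial state. We prove that this
evolution can be eliminated. With the standard Boolean oracle,
single-spin pulses alone find one target among $N=2^n$ items with
certainty in $\frac{\pi}{4}\sqrt N\,[1+\frac{\pi^2}{8n}+O(n^{-2})]$
queries, and both terms are optimal. If the oracle can only invert the
sign of the target, pulses alone need asymptotically $\sqrt2$ times as
many queries. With $m\le\sqrt N/n$ two-spin gates in the whole search,
the least relative excess over $\frac{\pi}{4}\sqrt N$ for that oracle is
$\Theta(1/n+1/(m+1)^2)$.}

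PACS number(s): 03.67.Ac, 03.67.Lx
\end{minipage}
\vspace{1.5cm}

Grover's algorithm [1] finds one item among $N$ with about
$\frac{\pi}{4}\sqrt N$ queries, and no error-free algorithm can improve
the constant [2,3]. Its generalized form iterates
$Q=-I_\gamma U^{-1}I_\tau U$ for an almost arbitrary unitary $U$ [4], and
it can be made exact [5]. Here $|\gamma\rangle$ is the initial state,
$|\tau\rangle$ is the target, and $I_v=1-2|v\rangle\langle v|$. Zhang,
Lu, Shan and Deng [6] carried out the exact case $N=4$ by nuclear
magnetic resonance (NMR), with three choices of $U$ made of single-spin
pulses. In their sequence the oracle $I_\tau$ and the inversion
$I_\gamma$ each need a period $1/2J$ of coupled evolution, which is much
slower than a pulse. On $n$ spins the usual circuits for $I_\gamma$ need
of order $n$ two-spin gates in every iteration.

This cost has been attacked in two ways. The first uses inversions on
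small groups of spins [7--10]. It gives exact searching with
$(1+\epsilon)\frac{\pi}{4}\sqrt N$ queries and
$O(\sqrt N\log(1/\epsilon))$ other gates [9], but these circuits still
contain at least of order $\sqrt N$ two-spin gates. The second replaces
the inversion by a collective pulse. Kato [11] obtained success
probability $1-O(1/n)$ in this way. His oracle must apply a phase
different from $\pi$, whose usual simulation takes two Boolean queries.
The work closest to ours is that of Jiang, Rieffel and Wang [12]. They
use $I_\tau$ itself, succeed with probability about $1/2$, and so spend
about $\sqrt2\cdot\frac{\pi}{4}\sqrt N$ queries on average. To our
knowledge, no earlier $O(\sqrt N)$-query search without two-spin gates is
exact, and none attains the constant $\pi/4$ with a standard oracle and
vanishing error.

We use the following model. The target $\tau\in\{0,1\}^n$ is given either
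by the \emph{sign oracle} $I_\tau$, or by the \emph{Boolean oracle}
$|x\rangle|z\rangle\mapsto|x\rangle|z\oplus\delta_{x\tau}\rangle$, which
has one answer spin. An algorithm is a sequence, independent of $\tau$,
of queries, single-spin unitaries (\emph{pulses}) and at most $m$
two-spin unitaries (\emph{couplings}). It starts from
$|0\cdots0\rangle$, may use extra work spins, and ends with its only
measurement. It is \emph{exact} if the outcome always determines $\tau$.
Let $T^{\rm sign}_m$ and $T^{\rm Bool}_m$ be the least numbers of queries
of exact algorithms.

We will prove that, for large $n$ and all $0\le m\le\sqrt N/n$,
\begin{align}
T^{\rm Bool}_m&=\frac{\pi}{4}\sqrt N
 \left[1+\frac{\pi^2}{8n}+O(n^{-2})\right],\label{r1}\\
T^{\rm sign}_0&=\sqrt2\cdot\frac{\pi}{4}\sqrt N
 \left[1+O(n^{-1})\right],\label{r2}\\
T^{\rm sign}_m&=\frac{\pi}{4}\sqrt N
 \left[1+\Theta\!\left(\frac1n+\frac1{(m+1)^2}\right)\right].\label{r3}
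\end{align}
For $m\ge n$, Eq.~(\ref{r1}) holds for the sign oracle too. All implied
constants are absolute, and errors in vectors are measured in norm. We
first construct the pulse sequences, which use no work spins, and then
prove the lower bounds.

Let $Y_j$ and $Z_j$ be Pauli matrices of spin $j$, and put
$K_j=(1-Y_j)/2$ and $K=\sum_jK_j$. A $y$-pulse $e^{-i\theta Y_j}$ is a
real matrix. The only couplings we need are
\begin{equation}
\Lambda=e^{i\pi Y_1Y_2/4},\qquad
\Gamma=1-2K_1K_2=e^{i\pi(1-Y_1-Y_2)/4}\Lambda .
\end{equation}
Up to pulses, each is the evolution under $2\pi JI_z^1I_z^2$ for a time
$1/2J$. We write $I_v(\alpha)=1+(e^{i\alpha}-1)|v\rangle\langle v|$. A
use of $I_\tau$ is a \emph{sign call}, and a use of $I_\tau(\alpha)$ is a
\emph{phase call}. Phase calls will be replaced by queries at the end.

The search starts from
$s=[(|0\rangle+i|1\rangle)/\sqrt2\,]^{\otimes n}$, which is prepared by
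the $n$-spin version of $U_3$ in Ref.~[6]. This state has $K=0$, and its
complex conjugate $\bar s$ has $K=n$. Any product $U$ with
$|U_{\tau\gamma}|=N^{-1/2}$ for all $\tau$ serves equally well, since
$U|\gamma\rangle$ then differs from $s$ by $z$-rotations, which commute
with the oracle. The operator $\prod_jY_j^{\tau_j}$ fixes $s$, commutes
with $y$-pulses and with $\Lambda$, and takes $|\tau\rangle$ to
$t=|0\cdots0\rangle$ up to a phase. Hence a sequence of calls, $y$-pulses
and couplings $\Lambda$ that takes $s$ to $t$ when $\tau=0$ takes $s$ to
$|\tau\rangle$ for every $\tau$. We therefore set $\tau=0$ in the
construction, and we ignore overall phases.

Let $\mathcal S$ be the space of vectors symmetric in spins $3,\dots,n$,
and let $K'=K_3+\cdots+K_n$. The joint eigenspaces of $K_1,K_2,K'$ in
$\mathcal S$ are one-dimensional, and $t$ has weight at least $1/N$ in
each. So every $v\in\mathcal S$ equals $f(K_1,K_2,K')t$ for a unique
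function $f$ on $\{0,1\}^2\times\{0,\dots,n-2\}$. The norm
$\|v\|_*=(\sum|f|^2)^{1/2}$ satisfies
\begin{equation}\label{norm}
\|v\|\le\|v\|_*\le\sqrt N\|v\|,\qquad
|\langle s|v\rangle|,\ |\langle\bar s|v\rangle|\le\|v\|_*/\sqrt N .
\end{equation}
It is preserved by $\Lambda$, by $Y_1$, and by complex conjugation, which
replaces $K_j$ by $1-K_j$.

Exactness will come from the following fact. \emph{For every real unit
vector $v\in\mathcal S$ there is a sequence $A_v$ of $y$-pulses and
$O(n^2\|v\|_*)$ sign calls with $A_vt=v$.} In its proof, a rotation of a
real plane is understood to fix the orthogonal complement.

A real product state $r$ is obtained from $t$ by $y$-pulses, so $I_r$
costs one call. If one factor of $r$ varies and the others are fixed, the
resulting states form the unit circle of a plane, which we call
elementary. Any rotation of it is a product of two such reflections and
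costs two calls. Let $e$ be the state with singlets
$(|01\rangle-|10\rangle)/\sqrt2$ on spins $3,4$ and on spins $5,6$, and
$|0\rangle$ elsewhere. It is orthogonal to $\mathcal S$. Both $t$ and $e$
lie in the real span of the 16 basis states that are zero outside spins
$3$ to $6$. When these are listed in Gray-code order, consecutive ones
span elementary planes. By Givens elimination, every element of $SO(16)$
is a product of at most 120 rotations of those planes. Thus any rotation
of the plane of $t$ and $e$ costs $O(1)$ calls.

Now let $r\in\mathcal S$ be a real product state. We can take $t$ to $r$
by $n$ rotations of elementary planes, turning spins $1,\dots,n$ in order.
Throughout each of these planes, either spins $3,4$ or spins $5,6$ are in
equal states. So every one of the rotations fixes $e$. Conjugation by
their product gives any rotation of the plane of $r$ and $e$ with $O(n)$
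calls. We apply this to the $4(n-1)$ states
\[
\exp\Big[-\frac{i\pi}{2}(k_1Y_1+k_2Y_2)
 -\frac{i\pi k_3}{n-1}\sum_{j\ge3}Y_j\Big]t,\qquad
k_1,k_2\in\{0,1\},\quad 0\le k_3\le n-2,
\]
which we denote by $r_1,r_2,\dots$. Up to constant phases, their functions
$f$ are the characters of
$\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_{n-1}$. They are therefore a
real basis of $\mathcal S$, and $v=\sum_l\eta_lr_l$ with real $\eta_l$.
Parseval's identity and the Cauchy--Schwarz inequality give
$\sum_l|\eta_l|\le\|v\|_*$.

Put $k=\lceil\|v\|_*\rceil$, $\beta=\pi/(4k)$, and
\[
y_l=\sin\beta\sum_{j\le l}\eta_jr_j,\qquad
x_l=\sqrt{1-\|y_l\|^2}\,e+y_l ,
\]
noting that $\|y_l\|\le\pi/4$. The unit vectors $x_{l-1}$ and $x_l$ differ
by a vector in the plane of $r_l$ and $e$, so a rotation of that plane
takes one to the other. Passing from $t$ to $x_0=e$ and then through all
$l$, we prepare $x=\cos\beta\,e+\sin\beta\,v$ with $O(n^2)$ calls. Hence
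$I_x$ costs $O(n^2)$ calls. As in amplitude amplification [4,5], $I_xI_e$
rotates $e$ towards $v$ by $2\beta$, and $(I_xI_e)^ke=v$. This proves the
fact.

Two consequences will be used. First, $I_v(\alpha)=A_vI_t(\alpha)A_v^{-1}$
needs only one phase call. Second, for real unit vectors
$x,y\in\mathcal S$, choose the sign for which $\|x\pm y\|\ge\sqrt2$, and
define
\begin{equation}
R(x,y)=I_v,\qquad v=(x\pm y)/\|x\pm y\| .
\end{equation}
This reflection takes $x$ to $\mp y$ and preserves $\mathcal S$. It costs
$O(n^2\|v\|_*)$ sign calls, where $\|v\|_*\le\|x\|_*+\|y\|_*$. By
Eq.~(\ref{norm}), any $I_v(\alpha)$ moves $s$ and $\bar s$ by at most
$2\|v\|_*/\sqrt N$.

Almost all queries are spent on the iteration of Ref.~[12],
\begin{equation}
G=VI_t,\qquad V=e^{2\pi iK/n},
\end{equation}
in which $V$ is a collective $y$-pulse of flip angle $2\pi/n$. Its
rotation rate and its dark state were found there, and the quantity $B$
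below is of the kind used by Tulsi [13]. We give a short derivation
because we need an exponentially small error. Put
\[
b=\frac{s+\bar s}{\sqrt2},\qquad d=\frac{s-\bar s}{\sqrt2},\qquad
a=\sqrt{2/N},\qquad t'=t-ab .
\]
The vector $t'$ has weight $p_w=\binom nw/N$ at $K=w$ for
$1\le w\le n-1$, and none at $K=0,n$. On the former range let
$C=\cot(\pi K/n)$, and define
\begin{equation}
B^2=\sum_{w=1}^{n-1}\frac{p_w}{\sin^2(\pi w/n)},\qquad
u=\frac{(1-iC)t'}{B},\qquad h=-\frac{(1+C^2)t'}{B^2}.
\end{equation}
The vectors $b,d,u$ are orthonormal. Conjugation changes the sign of $C$,
so $u$ is real. We have $\langle t|h\rangle=-1$, and $p_w=p_{n-w}$ gives
$\langle t|u\rangle=(1-a^2)/B$.

Under the binomial weights, $\xi=\pi(w/n-1/2)$ has second moment
$\pi^2/(4n)$ and fourth moment $O(n^{-2})$. For $|\xi|\le\pi/4$ we have
$\sin^{-2}(\pi w/n)=1+\xi^2+O(\xi^4)$. The other values of $w$ have total
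weight at most $2e^{-n/8}$ by Hoeffding's inequality, and always
$\sin(\pi w/n)\ge2\min(w,n-w)/n$. It follows that
\begin{equation}\label{B}
\begin{gathered}
B=1+\frac{\pi^2}{8n}+O(n^{-2}),\qquad u=t+O(n^{-1/2}),\\
\|h\|=O(1),\qquad \|u\|_*=O(n).
\end{gathered}
\end{equation}
The identities $(V-1)(1-iC)=2V$ and $(V-1)(1+iC)=-2$ give
$Vu=u+2Vt'/B$ and $Vh=h+2u/B$. Also $V$ fixes $b$ and $d$, and both $d$
and $b'=b+ah$ are orthogonal to $t$. With $\lambda=2a/B$ we obtain
\begin{equation}
Gd=d,\qquad Gb'=b'+\lambda u,\qquad Gu=u-\lambda b+\lambda aVt .
\end{equation}
Hence $G(b'\mp iu)=e^{\pm i\lambda}(b'\mp iu)+O(1/N)$. Since $G$ is
unitary, the error after $k$ steps is $O(k/N)$. So for
$0\le\varphi\le\pi/2$, the power $G^{\lfloor\varphi/\lambda\rfloor}$
fixes $d$ and rotates the plane of $b$ and $u$ by $\varphi$, from $b$
towards $u$, with error $O(N^{-1/2})$.

Half of the weight of $s=(b+d)/\sqrt2$ is in the dark state $d$ and never
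moves. In the spirit of a spin echo [14], we occasionally apply an
\emph{exchange}, which fixes $s$ and $u$ and reverses $\bar s$, and so
swaps $b$ and $d$. It can be made in two ways. The real unit vectors
$g_\pm=(1\pm Y_1Y_2)t/\sqrt2$ have $Y_1Y_2=\pm1$ and
$\|g_\pm\|_*=O(\sqrt n)$. The gate $\Gamma$ fixes $s$ and $g_-$ and
reverses $\bar s$. Thus
\begin{equation}\label{F1}
F=R(u,g_-)\,\Gamma\,R(u,g_-)
\end{equation}
is an exchange with one coupling. Alternatively, $Y_1$ fixes $s$, reverses
$\bar s$, and takes $u$ to $iu'$, where $u'=-iY_1u$ is real. Then
$R(u',u)$ takes $iu'$ to $\pm iu$. With the corresponding sign,
\begin{equation}\label{F2}
F'=I_u(\mp\pi/2)\,R(u',u)\,Y_1
\end{equation}
is an exchange with one phase call and no coupling. Both use $O(n^3)$ sign
calls and preserve $\mathcal S$. Both fix $u$ exactly and have error
$O(n/\sqrt N)$ on $s$ and $\bar s$.

We place $M$ exchanges, $1\le M\le n$, as follows. Let $\Delta=\pi/(2M)$,
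$\theta_j=j\Delta$, $c_j=\cos\theta_j/\sqrt2$ and
$\rho_j=(1-c_j^2-c_{j+1}^2)^{1/2}$. In the basis $(b,d,u)$, stage
$j=0,\dots,M-1$ consists of a rotation, an exchange and a rotation:
\begin{equation}
\begin{split}
(c_j,c_j,\sin\theta_j)&\to(c_{j+1},c_j,\rho_j)\to(c_j,c_{j+1},\rho_j)\\
&\to(c_{j+1},c_{j+1},\sin\theta_{j+1}).
\end{split}
\end{equation}
Each rotation angle lies in $[0,\pi/2]$, and the stages lead from $s$ to
$u$. The polar angle in the plane of $b$ and $u$ goes from $0$ to $\pi/2$.
Exchange $j$ lowers it by the increment of
$\arctan(\sqrt2\rho_j/\cos\theta)$ over $[\theta_j,\theta_{j+1}]$. The sum
of all rotation angles is therefore
\begin{equation}
L_M=\frac\pi2+\sum_j\int_{\theta_j}^{\theta_{j+1}}
 H(\rho_j,\theta)\,d\theta,\qquad
H(\rho,\theta)=\frac{\sqrt2\,\rho\sin\theta}{2\rho^2+\cos^2\theta}.
\end{equation}

To estimate it, let $\mu$ be the midpoint of interval $j$. Then
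$\rho_j^2=\sin^2\mu+\cos2\mu\,\sin^2(\Delta/2)$, so
$|\rho_j-\sin\mu|\le\Delta^2/(4\sin\mu)$. On the interval,
$\sin\theta\le2\sin\mu$ and $\sin^2\theta\le2\rho_j^2$. For $\rho$ between
$\rho_j$ and $\sin\mu$, the denominator of $H$ is thus at least $1/2$, and
$\partial_\rho H=O(\sin\mu)$. Replacing $\rho_j$ by $\sin\mu$ changes the
integral by $O(\Delta^3)$. By the midpoint rule the integral is then
$\Delta\cdot H(\sin\mu,\mu)+O(\Delta^3)$. A second use of that rule gives
\begin{equation}\label{L}
L_M=\frac\pi2+\int_0^{\pi/2}
 \frac{\sqrt2\sin^2\theta}{1+\sin^2\theta}\,d\theta+O(\Delta^2)
=\frac{\pi}{\sqrt2}+O(M^{-2}).
\end{equation}

The errors of unitary steps at most add. The actual state after the last
stage is therefore $\psi=u+O(n^2/\sqrt N)$. It is a known vector in
$\mathcal S$, and Eqs.~(\ref{norm}) and (\ref{B}) give
$\|\psi\|_*=O(n^2)$. We now take it exactly to $t$. Choosing the phase of
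$\psi$ so that $\psi^{\mathsf T}\psi\ge0$ makes its real and imaginary
parts orthogonal:
\begin{equation}\label{split}
\psi=\cos\beta\,v_1+i\sin\beta\,v_2,\qquad
\cos2\beta=|\psi^{\mathsf T}\psi|,\qquad 0\le\beta\le\pi/4,
\end{equation}
where $v_1,v_2\in\mathcal S$ are real and orthonormal, and
$\|v_1\|_*=O(n^2)$. If a phase call is available, $I_{v_1}(\pi/2)$ takes
$\psi$ to $iv$, where $v=\cos\beta\,v_1+\sin\beta\,v_2$ is real and
$\|v\|_*\le2\|\psi\|_*$. Then $R(v,t)$ completes the search.

Two couplings can replace this phase call. First apply $\Lambda$. By
Eq.~(\ref{B}),
$(\Lambda\psi)^{\mathsf T}\Lambda\psi
=i\psi^{\mathsf T}Y_1Y_2\psi=O(n^{-1/2})$. When $\Lambda\psi$ is
decomposed as in Eq.~(\ref{split}), we thus have $\sin\beta\ge1/2$, so
$\|v_2\|_*=O(n^2)$ as well. Apply $R(v_1,g_-)$. It takes $v_2$ to a real
unit vector $v_2'\perp g_-$ with $\|v_2'\|_*=O(n^2)$. Then apply
$R(v_2',g_+)$, which fixes $g_-$. The state is now
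$\alpha_-g_-+i\alpha_+g_+$ with real $\alpha_\pm$. A second $\Lambda$
takes it to $e^{-i\pi/4}v$, where $v=\alpha_-g_--\alpha_+g_+$ is real, and
$R(v,t)$ again completes the search.

The exchanges and either ending use $O(n^4)$ sign calls together. By
Eqs.~(\ref{B}) and (\ref{L}), we have reached the target with certainty
using
\begin{equation}\label{upper}
\frac{L_M}{\lambda}+O(n^4)
=\frac{\pi}{4}\sqrt N\left[1+\frac{\pi^2}{8n}+O(M^{-2})\right]
\end{equation}
sign calls, and \emph{either $M+2$ couplings or $M+1$ phase calls}. The
first option, with $M=\min(m-2,n)$, proves the upper bounds for the sign
oracle when $m\ge3$. For example, $L_1=3\pi/4$, so three couplings already
give the limiting factor $3\sqrt2/4\approx1.061$ over
$\frac\pi4\sqrt N$.

The Boolean oracle makes a sign call when its answer spin is in
$(|0\rangle-|1\rangle)/\sqrt2$. It makes a phase call by a standard device
(see, e.g., Ref.~[15]): set the answer spin to $|0\rangle$, query, apply
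${\rm diag}(1,e^{i\alpha})$ to it, and query again. In both cases that
spin returns to its previous state. The second option with $M=n$ therefore
proves the upper bound in Eq.~(\ref{r1}) with no coupling.

For the sign oracle without couplings, we return to general $\tau$. The
product $e^{i\alpha Y_1/2}I_\tau e^{-i\alpha Y_1/2}I_\tau$ acts as
$e^{i\alpha Y_1}$ if spins $2,\dots,n$ agree with $\tau$, and as the
identity otherwise. With spin 1 held at $Y_1=1$, two queries thus make any
sign or phase call on the other spins. Equation (\ref{upper}) for $n-1$
spins and $M=n-1$ brings them to $|\tau_2\cdots\tau_n\rangle$ with
$2\cdot\frac\pi4\sqrt{N/2}\,[1+O(1/n)]$ queries. Now turn spin 1 to
$|0\rangle$. A query between two Hadamard pulses on spin 2 flips that spin
exactly when $\tau_1=0$. A query between two Hadamard pulses on spin 1
then flips spin 1 exactly when $\tau_1=1$. The final state
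$|\tau_1,\tau_1\oplus\tau_2\oplus1,\tau_3,\dots,\tau_n\rangle$ determines
$\tau$. This proves the upper bound in Eq.~(\ref{r2}), and the one in
Eq.~(\ref{r3}) for $m\le2$.

We turn to the lower bounds. From exactness they use only that the $N$
final states are orthonormal. They refine the hybrid argument [16] and its
angular form [3]. The factor $\sqrt2$ comes from the spin-flip symmetry
familiar from the theory of concurrence [17]. Let
$\mathcal Y=Y_1\cdots Y_n$, and let $\bar\tau$ be the bitwise complement
of $\tau$. For any product $W$ of pulses,
\begin{equation}\label{flip}
W^{\mathsf T}\mathcal YW=c\,\mathcal Y,\qquad
I_{\bar\tau}\mathcal YI_\tau=\mathcal Y,
\end{equation}
where $c$ is the product of the determinants of the pulses.

Let $\mathcal U_\tau$ be the unitary of an algorithm with the sign oracle
and $m=0$. Work spins never interact and can be dropped. By
Eq.~(\ref{flip}),
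$\mathcal U_{\bar\tau}^{\mathsf T}\mathcal Y\mathcal U_\tau$ is a phase
times $\mathcal Y$. Hence, up to a phase,
\begin{equation}\label{partner}
\mathcal U_\tau|1\cdots1\rangle
=\mathcal Y\,\overline{\mathcal U_{\bar\tau}|0\cdots0\rangle}.
\end{equation}
Since row $\tau$ of $\mathcal U_\tau$ has unit norm, this implies
\[
|\langle\tau|\mathcal U_\tau|0\cdots0\rangle|^2
+|\langle\bar\tau|\mathcal U_{\bar\tau}|0\cdots0\rangle|^2\le1 .
\]
So the mean probability of reading out $\tau$ itself is at most $1/2$.
This accounts for the value found in Ref.~[12], and it shows that our
relabelled output was necessary. For an exact algorithm,
Eq.~(\ref{partner}) also shows that the $N$ vectors
$\mathcal U_\tau|1\cdots1\rangle$ are orthonormal. The algorithm must
therefore move a whole plane.

We use a theorem of Qiu, Zhang and Li [18]: on subspaces of $\mathbb C^N$
of a fixed dimension, the sum $D$ of the principal angles is a unitarily
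invariant metric. Write the algorithm as
$W_TI_\tau W_{T-1}\cdots I_\tau W_0$. Let $E_k^\tau$ be the image of the
span of $|0\cdots0\rangle$ and $|1\cdots1\rangle$ just after $W_k$, and
let $E_k$ be the image when the queries are omitted. Then
\[
D(E_{k+1}^\tau,E_{k+1})\le D(E_k^\tau,E_k)+D(I_\tau E_k,E_k).
\]
Let $\alpha$ be the length of the projection of $|\tau\rangle$ on $E_k$.
The oracle fixes a direction of $E_k$, so the last term is
$\arccos|1-2\alpha^2|\le2\arcsin\alpha\le2(\alpha+\alpha^2)$. The mean of
$\alpha^2$ over $\tau$ is $2/N=a^2$. Thus the mean of $D(E_T^\tau,E_T)$ is
at most $2Ta(1+a)$.

On the other hand, each of the two orthonormal families has total squared
projection 2 on $E_T$. For the final principal angles
$\vartheta_1,\vartheta_2$, the mean of
$\cos^2\vartheta_1+\cos^2\vartheta_2$ is therefore $2a^2$, and the mean of
$\cos\vartheta_1+\cos\vartheta_2$ is at most $2a$. Since
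$\vartheta\ge\frac\pi2(1-\cos\vartheta)$ on $[0,\pi/2]$, the mean of $D$
is at least $\pi(1-a)$. Comparing the two estimates gives
\begin{equation}
T^{\rm sign}_0\ge\frac{\pi(1-a)}{2a(1+a)}
\ge\sqrt2\cdot\frac{\pi}{4}\sqrt N-\pi ,
\end{equation}
which completes the proof of Eq.~(\ref{r2}).

The other two lower bounds follow from one formula for the excess number
of queries. After a Hadamard change of basis on its answer spin, the
Boolean oracle is a sign oracle on $n+1$ spins whose target ends in 1. In
both cases, then, the oracle is $1-2P_\tau$, where $P_x$ projects on the
string $x$ of $\nu=n$ or $\nu=n+1$ spins, and $\tau$ takes $N$ values. We
may assume $T\le2\sqrt N$, since otherwise there is nothing to prove. Let
$\psi_k^\tau$ be the state just after $W_k$, and let $\phi_k$ be the state
when the queries are omitted. As in Ref.~[19], we keep the target in an
additional register, and define the unit vectors
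\[
\Psi_k=\frac1{\sqrt N}\sum_\tau|\tau\rangle\psi_k^\tau,\qquad
S_k=\frac1{\sqrt N}\sum_\tau|\tau\rangle\phi_k,\qquad
\Phi_k=\sum_{x\in\{0,1\}^\nu}|x\rangle P_x\phi_k .
\]
Put $\mathcal O=\sum_x|x\rangle\langle x|\otimes(1-2P_x)$ and
$\kappa=2/\sqrt N$. Then $\Psi_{k+1}=W_{k+1}\mathcal O\Psi_k$,
$S_{k+1}=W_{k+1}S_k$ and $\mathcal O\Phi_k=-\Phi_k$. Moreover
$\|\mathcal OS_k-S_k\|\le\kappa$ and $|\langle\Phi_k|S_k\rangle|\le\kappa$.
Define $\omega_k\in[0,\pi]$, a unit vector $\Xi_k$ and a number
$\varepsilon_k$ by
\begin{equation}\label{defs}
\begin{gathered}
\cos\omega_k={\rm Re}\langle S_k|\Psi_k\rangle,\qquad
\Psi_k=\cos\omega_k\,S_k+\sin\omega_k\,\Xi_k,\\
\varepsilon_k=\|\Xi_k-\Phi_k\| .
\end{gathered}
\end{equation}
Here $\omega_0=0$, and orthonormality of the final states gives
$|\cos\omega_T|\le N^{-1/2}$. The number $\omega_{k+1}$ is the Euclidean
angle between $\mathcal OS_k$ and $\Psi_k$. Hence
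$\omega_{k+1}-\omega_k=O(\kappa)$, and
\begin{equation}\label{step}
\begin{split}
\cos\omega_{k+1}&=\cos\omega_k
 -\kappa\,{\rm Re}\langle\Phi_k|\Psi_k\rangle\\
&=\cos\omega_k-\kappa(1-\varepsilon_k^2/2)\sin\omega_k+O(\kappa^2).
\end{split}
\end{equation}

Let $\delta=N^{-1/4}$. Let $k_1$ be the first index with
$\omega_k\ge\pi/2-\delta$, and let $k_0-1$ be the last earlier index with
$\omega_k<\delta$. From now on $k_0\le k<k_1$. Expanding the cosine in
Eq.~(\ref{step}) gives
$\omega_{k+1}-\omega_k=\kappa(1-\varepsilon_k^2/2)+O(\kappa^2/\delta)$.
These increments sum to $\pi/2+O(\delta)$, so
\begin{equation}\label{excess}
T\ge k_1-k_0=\frac\pi4\sqrt N
 +\frac12\sum_{k=k_0}^{k_1-1}\varepsilon_k^2+O(N^{1/4}).
\end{equation}

To obtain the term $\pi^2/(8n)$, suppose that $k+1<k_1$ and that
$W=W_{k+1}$ contains no coupling. From Eq.~(\ref{defs}),
$\sin\omega_{k+1}\,\Xi_{k+1}=\sin\omega_k\,W\mathcal O\Xi_k+O(\kappa)$, so
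$\Xi_{k+1}=W\mathcal O\Xi_k+O(\delta)$. Because
$\mathcal O\Phi_k=-\Phi_k$, this implies
\begin{equation}\label{pair}
\varepsilon_k+\varepsilon_{k+1}\ge\|\Phi_{k+1}+W\Phi_k\|-O(\delta).
\end{equation}
If $w_j$ is the factor of $W$ on spin $j$, then
\[
\langle\Phi_{k+1}|W\Phi_k\rangle
=\langle\phi_k|W^\dagger\sum_xP_xWP_x|\phi_k\rangle
=\langle\phi_k|\prod_{j=1}^{\nu}
 \frac{1+w_j^\dagger Z_jw_jZ_j}{2}\,|\phi_k\rangle .
\]
The last operator is normal. Its eigenvalues have the form
$\prod_je^{i\xi_j}\cos\xi_j$ with $|\xi_j|\le\pi/2$. If one has negative
real part, choose $|\xi_0|<\pi/2$ so that $\xi_0+\xi_1+\cdots+\xi_\nu$ is
an odd multiple of $\pi$. The real part is then
$-\prod_{j=0}^\nu\cos\xi_j$, with $\sum_{j=0}^\nu|\xi_j|\ge\pi$. By
concavity of $\log\cos$, it is at least $-\cos^{\nu+1}[\pi/(\nu+1)]$.
Hence
\[
\|\Phi_{k+1}+W\Phi_k\|^2\ge2-2\cos^{\nu+1}\frac{\pi}{\nu+1}
=\frac{\pi^2}{n}+O(n^{-2}).
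\]
By Eq.~(\ref{pair}),
$\varepsilon_k^2+\varepsilon_{k+1}^2\ge\pi^2/(2n)-O(n^{-2})$. This holds
for at least $k_1-k_0-1-m\ge\frac\pi4\sqrt N\,[1-O(1/n)]$ values of $k$,
and each $\varepsilon_k$ occurs in at most two pairs. Equation
(\ref{excess}) now gives, for both oracles,
\begin{equation}\label{low}
T\ge\frac\pi4\sqrt N\left[1+\frac{\pi^2}{8n}-O(n^{-2})\right].
\end{equation}
This completes the proof of Eq.~(\ref{r1}), and of Eq.~(\ref{r3}) for
$m\ge n/2$.

It remains to obtain the term $1/(m+1)^2$ for the sign oracle when
$m<n/2$. Regard a state as a matrix, with rows labelled by the $n$ queried
spins and columns by the work spins. For
$\Psi=\sum_\tau|\tau\rangle\Psi^\tau$ put
\begin{equation}
z(\Psi)=\sum_\tau
 \big\|(\Psi^{\bar\tau})^{\mathsf T}\mathcal Y\,\Psi^\tau\big\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The H\"older and Cauchy--Schwarz
inequalities give
$|z(\Psi)-z(\Psi')|\le(\|\Psi\|+\|\Psi'\|)\,\|\Psi-\Psi'\|$. By
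Eq.~(\ref{flip}), pulses and queries leave $z$ unchanged. So $z(\Psi_k)$
takes at most $m+1$ values.

We compare $\Psi_k$ with
$\tilde\Psi=\cos\omega_k\,S_k+\sin\omega_k\,\Phi_k$, which lies within
$\varepsilon_k$ of it. Write $q_\tau=\|P_\tau\phi_k\|^2$ and
$\sigma=\sin^2\omega_k+\kappa\sin\omega_k\cos\omega_k$. Since $2m<n$, some
queried spin takes part in no coupling and is a product factor of
$\phi_k$. The matrix $Y$ is antisymmetric, so
$\phi_k^{\mathsf T}\mathcal Y\phi_k=0$. Also
$P_{\bar\tau}\mathcal Y=\mathcal YP_\tau$, and the matrix
$\phi_k^{\mathsf T}P_{\bar\tau}\mathcal YP_\tau\phi_k$ has rank at most
one and trace norm $\sqrt{q_\tau q_{\bar\tau}}$. Expanding, we find
\begin{equation}\label{ideal}
z(\tilde\Psi)=\sigma\sum_\tau\sqrt{q_\tau q_{\bar\tau}},\qquad
\|\tilde\Psi^\tau\|^2=\frac{\cos^2\omega_k}{N}+\sigma q_\tau .
\end{equation}
Every block of $\Psi_k$ has squared norm $1/N$, so
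$\sum_\tau\big|\|\tilde\Psi^\tau\|^2-1/N\big|=O(\varepsilon_k)$. The
second formula then gives
$\sigma\sum_\tau|q_\tau-1/N|=O(\varepsilon_k+\kappa)$. Moreover
\[
1\ge\sum_\tau\sqrt{q_\tau q_{\bar\tau}}
\ge\sum_\tau\min(q_\tau,q_{\bar\tau})\ge1-\sum_\tau|q_\tau-1/N| .
\]
Inserting this in the first formula of Eq.~(\ref{ideal}) yields
\begin{equation}\label{z}
z(\Psi_k)=\sin^2\omega_k+O(\varepsilon_k+\kappa).
\end{equation}

Consider the points of $[1/4,3/4]$ whose distance from every value of
$z(\Psi_k)$ is at least $1/[8(m+1)]$. They form at most $m+2$ intervals,
of total length at least $1/4$. The quantity $\sin^2\omega_k$ passes from
near 0 to near 1 in steps of size $O(\kappa)$, so it lies in these
intervals for $\Omega(\sqrt N)$ values of $k$. For each of them
Eq.~(\ref{z}) forces $\varepsilon_k=\Omega(1/(m+1))$. By
Eq.~(\ref{excess}), $T\ge\frac\pi4\sqrt N\,[1+\Omega(1/(m+1)^2)]$.
Together with Eq.~(\ref{low}), this completes the proof of
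Eq.~(\ref{r3}).

These results are theoretical and concern ideal operations. We report no
experiment or simulation, and we have not analysed pulse errors or
decoherence. Couplings inside the oracle are not counted, and unwanted
couplings are assumed to be refocused. The sequences contain
$O(n\sqrt N)$ single-spin rotations, more than the gate count of
Ref.~[9], although almost all of them belong to the collective pulse $V$.
The additive term $O(n^4)$ has not been optimized, and no saving is
claimed for a two-spin molecule. The lower bounds do not cover
intermediate measurements with feedback.

In conclusion, the exact search performed on two spins in Ref.~[6] extends
to large registers with no coupled evolution outside a Boolean oracle, and
it keeps Grover's constant $\pi/4$. The relative price is $\pi^2/(8n)$ to
leading order, and no choice of pulses lowers it. With the sign oracle,
spin-flip symmetry imposes a factor $\sqrt2$. Three periods $1/2J$ on one
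pair of spins reduce this factor to about $1.061$ for large $n$, and the
factor can be made to tend to 1 if and only if the number of couplings
tends to infinity, however slowly.

\end{document}
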